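\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Interpolation properties in interpretability logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\IL}{\mathbf{IL}}
\newcommand{\ax}[1]{\mathbf{#1}}
\newcommand{\Cn}{\mathcal{O}}
\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}
\maketitle

\begin{abstract}
Areces, Hoogland and de Jongh left open whether the interpretability logic $\ax{ILF}$ has the Craig interpolation property.
We show that it does not, and that no logic between $\ax{ILF}$ and $\ax{ILM}$ has even the deductive interpolation property.
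On the positive side, we prove uniform Lyndon interpolation for $\IL$ and $\ax{ILP}$, with interpolants of linear modal depth, by adapting Kurahashi's layered $(P,Q)$-bisimulations to the binary modality.
It follows that, among the logics axiomatized over $\IL$ by any combination of eight standard principles, $\IL$ and $\ax{ILP}$ have uniform Lyndon interpolation and all the others lack deductive interpolation.
\end{abstract}

\section{Introduction}

Interpretability logics extend the provability logic $\ax{GL}$ by a binary modality.
For a fixed theory $T$, the formula $\alpha \rhd \beta$ says that $T+\alpha$ interprets $T+\beta$ (see \cite{Vis98}).
The basic system is $\IL$.
Berarducci \cite{Ber90} and Shavrukov \cite{Sha88} proved that its extension $\ax{ILM}$ is the interpretability logic of Peano arithmetic, and Visser \cite{Vis90} proved that $\ax{ILP}$ is that of sufficiently strong finitely axiomatized theories.
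Principles such as $\ax{F}$, $\ax{W}$, $\ax{M_0}$, $\ax{P_0}$ and $\ax{R}$ are provable in both.

The Craig interpolation property (CIP) holds for some of these logics and fails for others.
Ignatiev found a counterexample for $\ax{ILM}$.
Visser extended the failure to all logics between $\ax{ILM_0}$ and $\ax{ILM}$, and proved CIP for $\ax{ILP}$ (see \cite{Vis98} for these results, and also \cite{Gor06}).
Areces, Hoogland and de Jongh \cite{AHJ01} proved CIP for $\IL$ and refuted it for $\ax{ILW}$.
They left open the case of
\[
	\ax{ILF} = \IL + (\alpha \rhd \Diamond \alpha \to \Box \neg \alpha),
\]
and we know of no later answer.
This logic is strictly weaker than $\ax{ILW}$ although it has the same Veltman frames \cite{Sve91}, so the usual completeness arguments do not apply to it.
Sublogics of $\IL$ were treated by Iwata, Kurahashi and Okawa \cite{IKO24}.

Less is known about stronger forms of interpolation.
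Horvat, Sierra Miranda and Studer \cite{HSS25} recently obtained the uniform interpolation property (UIP) for $\IL$ and $\ax{ILP}$ by means of non-wellfounded proofs.
As far as we know, the Lyndon interpolation property (LIP) has not been established for either logic.
Kurahashi \cite{Kur20} introduced the uniform Lyndon interpolation property (ULIP), which implies both UIP and LIP.
He proved it for $\ax{GL}$ and several other unimodal logics by making Visser's layered bisimulations \cite{Vis96} sensitive to the polarity of variables.
Sierra Miranda and Studer \cite{SS26} have since proved ULIP for $\ax{GLS}$.

In this paper, we carry the method of layered bisimulations over to $\rhd$ and obtain the following results.
\begin{itemize}
	\item $\IL$ and $\ax{ILP}$ have ULIP, and the depth of the interpolant is linear in the number of $\rhd$-subformulas (Theorem \ref{ULIPIL} and Corollary \ref{ULIPILP}).
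	\item $\ax{ILF}$ does not have CIP. Moreover, no logic between $\ax{ILF}$ and $\ax{ILM}$ has the deductive interpolation property (Theorem \ref{FailF}).
	\item For every logic axiomatized over $\IL$ by some of $\ax{F}$, $\ax{W}$, $\ax{KM1}$, $\ax{M_0}$, $\ax{P_0}$, $\ax{R}$, $\ax{M}$ and $\ax{P}$, all these interpolation properties are equivalent, and they hold only for $\IL$ and $\ax{ILP}$ (Corollary \ref{Class}).
\end{itemize}
The amalgamation of models by means of heights and witnesses comes from \cite{Vis96,Kur20}.
The obstacle in our setting is that $\rhd$-formulas, unlike $\Box$-formulas, are not inherited along the accessibility relation, so a witness carries no information about them at later points.
We show that whenever the witness is needed, the $\rhd$-formulas impose no constraint.
Agreement of models up to a bounded depth is also the basis of the second result.
The positive results show that its countermodels cannot be chosen of bounded height.

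Section \ref{Sec:IP} contains the definitions and reduces ULIP for several logics to ULIP for $\IL$.
Section \ref{Sec:Bis} introduces cone models and layered $(P,Q)$-bisimulations between them.
The positive results are proved in Section \ref{Sec:ULIP}, and the negative ones in Section \ref{Sec:Fail}.

\section{Interpolation properties in interpretability logics}\label{Sec:IP}

Formulas are built from propositional variables and $\bot$ by $\to$ and $\rhd$.
We write $\Box \alpha$ for $\neg \alpha \rhd \bot$, $\Diamond \alpha$ for $\neg \Box \neg \alpha$, and $\boxdot \alpha$ for $\alpha \land \Box \alpha$.
The connective $\rhd$ binds more weakly than $\land$ and $\lor$, and more strongly than $\to$.
The {\it depth} $d(\varphi)$ is the maximal nesting of $\rhd$ in $\varphi$, and $n(\varphi)$ is the number of subformulas of $\varphi$ of the form $\alpha \rhd \beta$.

An occurrence of a subformula is {\it positive} if it lies within an even number of left arguments of $\to$ and $\rhd$, and {\it negative} otherwise.
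In particular, $\Box$ preserves signs.
The sets of variables with a positive and with a negative occurrence in $\varphi$ are $v^+(\varphi)$ and $v^-(\varphi)$, and $v(\varphi)$ is their union.

\begin{defn}
The axioms of $\IL$ are the tautologies and the instances of the following schemata. Its rules are modus ponens and necessitation.
\begin{description}
	\item[K] $\Box(\alpha \to \beta) \to (\Box \alpha \to \Box \beta)$
	\item[L] $\Box(\Box \alpha \to \alpha) \to \Box \alpha$
	\item[J1] $\Box(\alpha \to \beta) \to \alpha \rhd \beta$
	\item[J2] $(\alpha \rhd \beta) \land (\beta \rhd \gamma) \to \alpha \rhd \gamma$
	\item[J3] $(\alpha \rhd \gamma) \land (\beta \rhd \gamma) \to \alpha \lor \beta \rhd \gamma$
	\item[J4] $\alpha \rhd \beta \to (\Diamond \alpha \to \Diamond \beta)$
	\item[J5] $\Diamond \alpha \rhd \alpha$
\end{description}
A {\it logic} is an extension of $\IL$ closed under these rules and under substitution.
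For a list $X$ of schemata, $\IL X$ is the least logic containing them.
\end{defn}

Every logic proves $\Box \alpha \to \Box \Box \alpha$ and admits replacement of provable equivalents.
We consider the following principles.
\begin{description}
	\item[F] $\alpha \rhd \Diamond \alpha \to \Box \neg \alpha$
	\item[W] $\alpha \rhd \beta \to \alpha \rhd \beta \land \Box \neg \alpha$
	\item[KM1] $\alpha \rhd \Diamond \beta \to \Box(\alpha \to \Diamond \beta)$
	\item[M$_0$] $\alpha \rhd \beta \to \Diamond \alpha \land \Box \gamma \rhd \beta \land \Box \gamma$
	\item[P$_0$] $\alpha \rhd \Diamond \beta \to \Box(\alpha \rhd \beta)$
	\item[R] $\alpha \rhd \beta \to \neg(\alpha \rhd \neg \gamma) \rhd \beta \land \Box \gamma$
	\item[M] $\alpha \rhd \beta \to \alpha \land \Box \gamma \rhd \beta \land \Box \gamma$
	\item[P] $\alpha \rhd \beta \to \Box(\alpha \rhd \beta)$
\end{description}

\begin{fact}[See \cite{Sve91,Vis98,GJ11}]\label{Incl}
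Both $\ax{ILM}$ and $\ax{ILP}$ prove $\ax{F}$, $\ax{W}$, $\ax{M_0}$, $\ax{P_0}$ and $\ax{R}$.
Moreover, $\ax{ILM} \vdash \ax{KM1}$, $\ax{ILW} \vdash \ax{F}$ and $\ax{ILR} \vdash \ax{P_0}$.
\end{fact}

We also use the restrictions of $\ax{M}$ to certain variable-free formulas.
Let $\IL_k$ be the extension of $\IL$ by the schemata
\[
	\alpha \rhd \beta \to \alpha \land \Box^j \bot \rhd \beta \land \Box^j \bot \qquad (1 \leq j \leq k),
\]
and let $\IL_\omega = \bigcup_k \IL_k$.
Then $\IL_\omega \subseteq \ax{ILM}$.

\begin{defn}
Let $L$ be a logic.
\begin{enumerate}
	\item $L$ has {\it CIP} if whenever $L \vdash \varphi \to \psi$, there is a $\theta$ with $v(\theta) \subseteq v(\varphi) \cap v(\psi)$, $L \vdash \varphi \to \theta$ and $L \vdash \theta \to \psi$.
	\item $L$ has {\it LIP} if, in addition, $\theta$ can be chosen with $v^+(\theta) \subseteq v^+(\varphi) \cap v^+(\psi)$ and $v^-(\theta) \subseteq v^-(\varphi) \cap v^-(\psi)$.
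	\item $L$ has the {\it deductive interpolation property} (DIP) if whenever $L \vdash \boxdot \varphi \to \psi$, there is a $\theta$ with $v(\theta) \subseteq v(\varphi) \cap v(\psi)$, $L \vdash \boxdot \varphi \to \theta$ and $L \vdash \boxdot \theta \to \psi$.
	\item $L$ has {\it UIP} if for each $\varphi$ and each finite set $P$ of variables, there is a $\theta$ with $v(\theta) \subseteq v(\varphi) \setminus P$ and $L \vdash \varphi \to \theta$, such that $L \vdash \varphi \to \psi$ implies $L \vdash \theta \to \psi$ whenever $v(\psi) \cap P = \emptyset$.
\end{enumerate}
\end{defn}

\begin{defn}[Kurahashi \cite{Kur20}]
Let $P$ and $Q$ be finite sets of variables.
A formula $\theta$ is a {\it uniform Lyndon interpolant} of $(\varphi,P,Q)$ in $L$ if
\begin{enumerate}
	\item $v^+(\theta) \subseteq v^+(\varphi) \setminus P$ and $v^-(\theta) \subseteq v^-(\varphi) \setminus Q$;
	\item $L \vdash \varphi \to \theta$;
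	\item $L \vdash \varphi \to \psi$ implies $L \vdash \theta \to \psi$ whenever $v^+(\psi) \cap P = v^-(\psi) \cap Q = \emptyset$.
\end{enumerate}
The logic $L$ has {\it ULIP} if every such triple has a uniform Lyndon interpolant in $L$.
\end{defn}

As observed in \cite{Kur20}, ULIP implies UIP (take $Q = P$) and LIP (take $P = v^+(\varphi) \setminus v^+(\psi)$ and $Q = v^-(\varphi) \setminus v^-(\psi)$).
Each of UIP and LIP implies CIP, and CIP implies DIP.

The next proposition is the analogue of the transfer of ULIP along the boxdot translation in \cite{Kur20}.
The translation used for $\ax{ILP}$ is due to H\'ajek (see \cite{Vis98,AHJ01}).

\begin{prop}\label{Transfer}
Let $L$ be $\ax{ILP}$ or one of the logics $\IL_k$.
There is a translation $\star$ such that every uniform Lyndon interpolant of $(\varphi^\star,P,Q)$ in $\IL$ is a uniform Lyndon interpolant of $(\varphi,P,Q)$ in $L$.
For $L = \ax{ILP}$, it satisfies $n(\varphi^\star) \leq 2n(\varphi)$.
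\end{prop}
\begin{proof}
The translation fixes the variables and $\bot$, and commutes with $\to$.
Let $\varepsilon_0 = \top$ and $\varepsilon_j = \Box^j \bot$ for $j \geq 1$.
We put
\[
	(\alpha \rhd \beta)^\star =
	\begin{cases}
		\boxdot(\alpha^\star \rhd \beta^\star) & \text{if } L = \ax{ILP},\\
		\bigwedge_{j \leq k} (\alpha^\star \land \varepsilon_j \rhd \beta^\star \land \varepsilon_j) & \text{if } L = \IL_k.
	\end{cases}
\]
In both cases $\star$ preserves $v^+$ and $v^-$, $L \vdash \varphi \leftrightarrow \varphi^\star$, and $\IL \vdash (\Box \alpha)^\star \leftrightarrow \Box \alpha^\star$.
The bound on $n(\varphi^\star)$ is clear.

We check that $L \vdash \varphi$ implies $\IL \vdash \varphi^\star$.
By the last equivalence, the rules and the schemata {\bf K} and {\bf L} cause no difficulty.
For $\ax{ILP}$, the translations of {\bf J1}--{\bf J5} follow from these axioms and their necessitations, and the translation of $\ax{P}$ follows from $\boxdot \chi \to \Box \boxdot \chi$.
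For $\IL_k$, the translations of {\bf J1}--{\bf J3} are proved one conjunct at a time, and that of {\bf J4} uses the conjunct $j = 0$.
For {\bf J5} we use $\IL \vdash \Diamond \alpha \land \varepsilon_j \to \Diamond(\alpha \land \varepsilon_j)$, which holds because $\IL \vdash \varepsilon_j \to \Box \varepsilon_j$.
The additional axioms of $\IL_k$ have provable translations because $\varepsilon_i \land \varepsilon_j$ is equivalent to $\varepsilon_i$ or to $\varepsilon_j$.

Now let $\theta$ be a uniform Lyndon interpolant of $(\varphi^\star,P,Q)$ in $\IL$.
It has the required variables, and $L \vdash \varphi \to \theta$.
Suppose $L \vdash \varphi \to \psi$ and $v^+(\psi) \cap P = v^-(\psi) \cap Q = \emptyset$.
Then $\IL \vdash \varphi^\star \to \psi^\star$, so $\IL \vdash \theta \to \psi^\star$, and hence $L \vdash \theta \to \psi$.
\end{proof}

\section{Layered $(P,Q)$-bisimulation between cone models}\label{Sec:Bis}

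All models in this paper are finite.
For a strict partial order $(W,\prec)$ and $w \in W$, let $\up{w} = \{x : w \prec x\}$.
A {\it Veltman model} consists of a finite strict partial order $(W,\prec)$, a valuation, and for each $w$ a preorder $S_w$ on $\up{w}$ containing the restriction of $\prec$.
In such a model, $w \Vdash \alpha \rhd \beta$ means that for every $x \in \up{w}$ with $x \Vdash \alpha$, there is a $y$ with $x S_w y$ and $y \Vdash \beta$.

\begin{fact}[de Jongh and Veltman \cite{JV90}]\label{Compl}
$\IL \vdash \varphi$ if and only if $\varphi$ is true at every point of every finite Veltman model.
\end{fact}

For amalgamation it is more convenient to record only the $S_w$-closed sets.
The resulting semantics is a variant of Verbrugge's generalized Veltman semantics (see \cite{JMMV24}).

\begin{defn}
A {\it cone model} is a tuple $M = (W,\prec,\Cn,\Vdash)$, where $(W,\prec)$ is a non-empty finite strict partial order and each $\Cn(w)$ is a family of subsets of $\up{w}$, called the {\it cones} of $w$, such that
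\begin{enumerate}
	\item $\Cn(w)$ contains $\emptyset$ and $\up{w}$, and is closed under unions;
	\item if $x \in O \in \Cn(w)$ and $x \prec y$, then $y \in O$.
\end{enumerate}
The relation $\Vdash$ treats $\bot$ and $\to$ classically, and $w \Vdash \alpha \rhd \beta$ if and only if every cone of $w$ which contains a point satisfying $\alpha$ contains a point satisfying $\beta$.
\end{defn}

\begin{prop}\label{Cone}
$\IL \vdash \varphi$ if and only if $\varphi$ is true at every point of every cone model.
\end{prop}
\begin{proof}
Since $\up{w}$ is the largest cone of $w$, the operator $\Box$ has its usual meaning with respect to $\prec$.
This gives the soundness of {\bf K}, {\bf L}, {\bf J1}, {\bf J4} and necessitation.
The schemata {\bf J2} and {\bf J3} are immediate, and {\bf J5} follows from Clause 2.
Conversely, a Veltman model becomes a cone model with the same satisfaction relation if we take the $S_w$-upward closed subsets of $\up{w}$ as the cones of $w$.
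So completeness follows from Fact \ref{Compl}.
\end{proof}

For the rest of this section, fix finite sets $P$ and $Q$ of variables.
Following \cite{Kur20}, we call $\varphi$ a {\it $(P,Q)$-formula} if $v^+(\varphi) \subseteq P$ and $v^-(\varphi) \subseteq Q$.
By induction on $n$, there are only finitely many formulas of depth at most $n$ in the variables $P \cup Q$, up to equivalence in $\IL$.
So we can fix a finite set $F_n^{(P,Q)}$ of $(P,Q)$-formulas of depth at most $n$ which represents all such formulas up to equivalence.

Let $M = (W,\prec,\Cn,\Vdash)$ and $M' = (W',\prec',\Cn',\Vdash')$ be cone models.
For $Z \subseteq W \times W'$, we say that $O \subseteq W$ and $O' \subseteq W'$ are {\it $Z$-matched} if every $y \in O$ has a $y' \in O'$ with $y Z y'$, and every $y' \in O'$ has a $y \in O$ with $y Z y'$.

\begin{defn}\label{Bis}
A {\it layered $(P,Q)$-bisimulation} between $M$ and $M'$ is a sequence $Z_0 \supseteq Z_1 \supseteq \cdots$ of subsets of $W \times W'$ with the following properties.
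\begin{enumerate}
	\item If $x Z_0 x'$, then $x \Vdash p$ implies $x' \Vdash' p$ for $p \in P$, and $x' \Vdash' q$ implies $x \Vdash q$ for $q \in Q$.
	\item If $x Z_{n+1} x'$, then every cone of $x$ is $Z_n$-matched with some cone of $x'$.
	\item If $x Z_{n+1} x'$, then every cone of $x'$ is $Z_n$-matched with some cone of $x$.
\end{enumerate}
\end{defn}

Clauses 2 and 3, applied to the largest cones, show that $\up{x}$ and $\up{x'}$ are $Z_n$-matched whenever $x Z_{n+1} x'$.

We write $x \sqsubseteq_n^{(P,Q)} x'$ if every $(P,Q)$-formula of depth at most $n$ which is true at $x$ is true at $x'$.
Taking negations, we see that this is equivalent to $x' \sqsubseteq_n^{(Q,P)} x$.

\begin{thm}\label{Layer}
The relations $\sqsubseteq_n^{(P,Q)}$ form a layered $(P,Q)$-bisimulation between $M$ and $M'$.
\end{thm}
\begin{proof}
We omit the superscript.
The relations decrease with $n$, and Clause 1 is clear.
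By the equivalence just noted, Clause 3 is Clause 2 with the models and the sets $P$, $Q$ interchanged.
So it suffices to prove Clause 2.

Suppose $x \sqsubseteq_{n+1} x'$ and $O \in \Cn(x)$.
For $y \in O$, let $\chi_y$ be the conjunction of the members of $F_n^{(P,Q)}$ true at $y$.
Then $y' \Vdash' \chi_y$ if and only if $y \sqsubseteq_n y'$.
Let $\chi = \bigvee_{y \in O} \chi_y$.
For each $y \in O$, the cone $O$ shows that $x \Vdash \neg(\chi_y \rhd \neg \chi)$.
Both $\chi_y$ and $\chi$ occur positively in this formula, so it is a $(P,Q)$-formula of depth at most $n+1$, and it is true at $x'$.
Hence $x'$ has a cone $O'_y$ in which $\chi$ is true everywhere and $\chi_y$ is true somewhere.
The cone $\bigcup_{y \in O} O'_y$ is $\sqsubseteq_n$-matched with $O$.
\end{proof}

\section{ULIP for $\IL$ and $\ax{ILP}$}\label{Sec:ULIP}

The following amalgamation lemma is the main step.
The depth of agreement that it requires depends on $\varphi$ only.

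\begin{lem}\label{Amalg}
Let $\varphi$ and $\psi$ be formulas, and let $P$ and $Q$ be finite sets of variables with $v^+(\varphi) \cap v^+(\psi) \subseteq P$ and $v^-(\varphi) \cap v^-(\psi) \subseteq Q$.
Let $w$ and $w'$ be points of cone models $M$ and $M'$ such that
\[
	w \Vdash \varphi, \qquad w' \nVdash' \psi, \qquad w \sqsubseteq_{4n(\varphi)+2}^{(P,Q)} w'.
\]
Then $\varphi \land \neg \psi$ is true at a point of some cone model.
\end{lem}
\begin{proof}
Write $\sqsubseteq_n$ for $\sqsubseteq_n^{(P,Q)}$.
We use Theorem \ref{Layer} throughout.
Let $\Sigma$ be the set of formulas that occur as an argument of $\rhd$ in $\varphi$, so that $|\Sigma| \leq 2n(\varphi)$.
For $O \subseteq W$ and $x \in W$, put
\begin{align*}
	T(O) &= \{\chi \in \Sigma : y \Vdash \chi \text{ for some } y \in O\}, &
	D(x) &= T(\up{x}),\\
	E(x) &= T(\{x\} \cup \up{x}), &
	h(x) &= |D(x)|.
\end{align*}
Thus $D(x) \subseteq E(x)$.
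If $y \in O \in \Cn(x)$, then $E(y) \subseteq T(O) \subseteq D(x)$.

Call a pair $(x,x') \in W \times W'$ {\it good} if $x \sqsubseteq_{2h(x)+1} x'$ and there is a pair $(u,u') \in W \times W'$, called a {\it witness}, such that
\[
	D(u) = D(x), \qquad u' = x' \ \text{or}\ u' \prec' x', \qquad u \sqsubseteq_{2h(x)+2} u'.
\]
If $x \sqsubseteq_{2h(x)+2} x'$, then $(x,x')$ is its own witness.
In particular, $(w,w')$ is good, and we have the following.
\begin{itemize}
	\item[$(\dagger)$] If $D(y) \subsetneq D(x)$ and $y \sqsubseteq_{2h(x)} y'$, then $(y,y')$ is good.
\end{itemize}

Let $W^\ast$ be the set of good pairs, and define
\[
	(x,x') \prec^\ast (y,y') \iff E(y) \subseteq D(x) \ \text{and}\ x' \prec' y'.
\]
This relation is transitive, and it is irreflexive because $\prec'$ is.
Let $(x,x') \in W^\ast$.
For cones $O \in \Cn(x)$ and $O' \in \Cn'(x')$ which are $\sqsubseteq_{2h(x)}$-matched, we call
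\[
	[O,O'] = \{(y,y') \in W^\ast : E(y) \subseteq T(O) \ \text{and}\ y' \in O'\}
\]
a {\it block} of $(x,x')$.
Since $x \sqsubseteq_{2h(x)+1} x'$, every cone of $x$ is the first component of a block, and every cone of $x'$ is the second component of a block.
Every block consists of $\prec^\ast$-successors of $(x,x')$ and is closed under $\prec^\ast$-successors.
Also, $[\up{x},\up{x'}]$ is a block, and it is the set of all $\prec^\ast$-successors of $(x,x')$.
So we obtain a cone model $M^\ast = (W^\ast,\prec^\ast,\Cn^\ast,\Vdash^\ast)$ by letting $\Cn^\ast(x,x')$ consist of all unions of blocks of $(x,x')$, and putting
\[
	(x,x') \Vdash^\ast p \iff (p \in v^+(\varphi) \text{ and } x \Vdash p) \ \text{or}\ (p \in v^-(\psi) \text{ and } x' \Vdash' p).
\]\medskip
{\bf Claim 1.}
Let $[O,O']$ be a block of $(x,x')$.
\begin{enumerate}
	\item For $\chi \in \Sigma$, we have $\chi \in T(O)$ if and only if $y \Vdash \chi$ for some $(y,y') \in [O,O']$.
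	\item $O'$ is the set of second coordinates of the elements of $[O,O']$.
\end{enumerate}

\begin{proof}[Proof of Claim 1]
1. The implication from right to left holds because $E(y) \subseteq T(O)$.
Suppose $\chi \in T(O)$, and let $y$ be $\prec$-maximal among the points of $O$ satisfying $\chi$.
Since $O$ is closed under successors, $\chi \notin D(y)$.
Hence $D(y) \subsetneq D(x)$.
Take $y' \in O'$ with $y \sqsubseteq_{2h(x)} y'$.
Then $(y,y')$ is good by $(\dagger)$, and it belongs to $[O,O']$.

2. Let $y' \in O'$, and take $y \in O$ with $y \sqsubseteq_{2h(x)} y'$.
If $D(y) \subsetneq D(x)$, then $(y,y') \in [O,O']$ by $(\dagger)$.
Otherwise $D(x) = D(y) \subseteq T(O)$.
In this case we replace $y$ by a point obtained from a witness $(u,u')$ of $(x,x')$.
Since $u' \prec' y'$ and $u \sqsubseteq_{2h(x)+2} u'$, there is a $z \in \up{u}$ with $z \sqsubseteq_{2h(x)+1} y'$.
We have
\[
	D(z) \subseteq E(z) \subseteq D(u) = D(x) \subseteq T(O).
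\]
If $D(z) = D(x)$, then $(z,y')$ is good, with the same witness $(u,u')$.
If not, it is good by $(\dagger)$.
In both cases $(z,y') \in [O,O']$.
The converse inclusion is part of the definition of a block.
\end{proof}

{\bf Claim 2.}
Let $\xi$ be $\varphi$ or $\neg \psi$.
Let $\pi$ be the first projection on $W^\ast$ in the former case, and the second projection in the latter.
For all $s \in W^\ast$:
\begin{enumerate}
	\item if $\chi$ occurs positively in $\xi$ and is true at $\pi(s)$, then $s \Vdash^\ast \chi$;
	\item if $\chi$ occurs negatively in $\xi$ and $s \Vdash^\ast \chi$, then $\chi$ is true at $\pi(s)$.
\end{enumerate}

\begin{proof}[Proof of Claim 2]
We prove both statements by induction on $\chi$.
Let $s = (x,x')$, and note that $x \sqsubseteq_0 x'$.

Suppose that $\chi$ is a variable $p$.
Statement 1 is immediate from the definition of $\Vdash^\ast$.
For Statement 2, assume $s \Vdash^\ast p$.
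If $p \in v^-(\varphi)$, then either $x \Vdash p$ already, or $p \in v^-(\psi)$ and $x' \Vdash' p$.
In the second case $p \in Q$, so again $x \Vdash p$.
If $p \in v^-(\neg \psi) = v^+(\psi)$, then either $x' \Vdash' p$ already, or $p \in v^+(\varphi)$ and $x \Vdash p$.
In the second case $p \in P$, so again $x' \Vdash' p$.

The cases of $\bot$ and $\to$ are routine.
Let $\chi$ be $\alpha \rhd \beta$.
For a block $B = [O,O']$, let $\widehat{B}$ be $O$ if $\xi = \varphi$, and $O'$ otherwise.
By Claim 1, each of $\alpha$ and $\beta$ is true somewhere in $\widehat{B}$ if and only if it is true at $\pi(t)$ for some $t \in B$.

1. Here $\alpha$ occurs negatively and $\beta$ positively.
Suppose that $\alpha \rhd \beta$ is true at $\pi(s)$, and that a cone of $s$ contains a point $t \Vdash^\ast \alpha$.
Take a block $B$ of $s$ which contains $t$ and is included in this cone.
By the induction hypothesis, $\alpha$ is true at $\pi(t)$, and hence somewhere in $\widehat{B}$.
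As $\widehat{B}$ is a cone of $\pi(s)$, the formula $\beta$ is true somewhere in $\widehat{B}$, and hence at $\pi(t_1)$ for some $t_1 \in B$.
By the induction hypothesis, $t_1 \Vdash^\ast \beta$.

2. Here $\alpha$ occurs positively and $\beta$ negatively.
Suppose that $\alpha \rhd \beta$ is false at $\pi(s)$.
Then $s$ has a block $B$ such that $\alpha$ is true somewhere in $\widehat{B}$ and $\beta$ is true nowhere in $\widehat{B}$.
So $\alpha$ is true at $\pi(t)$ for some $t \in B$, and $\beta$ is true at $\pi(t)$ for no $t \in B$.
By the induction hypothesis, the cone $B$ shows that $s \nVdash^\ast \alpha \rhd \beta$.
\end{proof}

By Claim 2, $(w,w') \Vdash^\ast \varphi \land \neg \psi$.
\end{proof}

\begin{thm}\label{ULIPIL}
$\IL$ has ULIP.
Every triple $(\varphi,P,Q)$ has a uniform Lyndon interpolant in $\IL$ of depth at most $4n(\varphi)+2$.
\end{thm}
\begin{proof}
Let $P_0 = v^+(\varphi) \setminus P$, $Q_0 = v^-(\varphi) \setminus Q$ and $N = 4n(\varphi)+2$.
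As in \cite{Vis96,Kur20}, we take
\[
	\theta = \bigwedge \{\delta \in F_N^{(P_0,Q_0)} : \IL \vdash \varphi \to \delta\}.
\]
Only the third condition on a uniform Lyndon interpolant needs proof.
Suppose that $v^+(\psi) \cap P = v^-(\psi) \cap Q = \emptyset$ and $\IL \nvdash \theta \to \psi$.
By Proposition \ref{Cone}, $\theta \land \neg \psi$ is true at a point $w'$ of a cone model.
Let $\delta$ be the disjunction of the members of $F_N^{(P_0,Q_0)}$ which are false at $w'$.
This is a $(P_0,Q_0)$-formula of depth at most $N$ which does not follow from $\theta$.
So $\IL \nvdash \varphi \to \delta$, and $\varphi \land \neg \delta$ is true at a point $w$ of a cone model.
By the choice of $\delta$, we have $w \sqsubseteq_N^{(P_0,Q_0)} w'$.
Since $v^+(\varphi) \cap v^+(\psi) \subseteq P_0$ and $v^-(\varphi) \cap v^-(\psi) \subseteq Q_0$, Lemma \ref{Amalg} and Proposition \ref{Cone} give $\IL \nvdash \varphi \to \psi$.
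\end{proof}

\begin{cor}\label{ULIPILP}
$\ax{ILP}$ has ULIP, with interpolants of depth at most $8n(\varphi)+2$.
Each $\IL_k$ has ULIP, and $\IL_\omega$ has LIP.
\end{cor}
\begin{proof}
The statements on ULIP follow from Theorem \ref{ULIPIL} and Proposition \ref{Transfer}.
An implication provable in $\IL_\omega$ is provable in some $\IL_k$, and has a Lyndon interpolant there.
\end{proof}

\section{Failure of interpolation for $\ax{ILF}$ and its extensions}\label{Sec:Fail}

We begin with an explicit counterexample for $\ax{ILF}$ itself.

\begin{prop}\label{Explicit}
Let
\[
	\varphi = (p \rhd t_1 \lor t_2) \land (t_1 \rhd \Diamond p), \qquad
	\psi = (r \rhd t_1 \lor t_2) \land (t_2 \rhd \Diamond r) \to \Box \neg t_1.
\]
Then $\varphi \to \psi$ is provable in $\ax{ILF}$ and has no Craig interpolant in $\ax{ILF}$.
\end{prop}
\begin{proof}
From $\varphi$ and the antecedent of $\psi$ we obtain $p \lor r \rhd t_1 \lor t_2$ and $t_1 \lor t_2 \rhd \Diamond(p \lor r)$.
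So $\ax{F}$ gives $\Box \neg (p \lor r)$.
Hence $\Box \neg \Diamond p$, and $\Box \neg t_1$ follows by {\bf J4}.

Consider a root $w$ below six points $a,b,y,y',z,z'$, among which only $z \prec y$ and $z' \prec y'$ hold.
The cones of $w$ are the successor-closed sets $O \subseteq \up{w}$ such that
\[
	a \in O \Rightarrow z \in O, \qquad b \in O \Rightarrow z' \in O, \qquad y \in O \Rightarrow (a \in O \text{ or } b \in O).
\]
At the other points there is only one possible family of cones.
To see that $\ax{F}$ is true at $w$ under every valuation, it suffices to find, for each non-empty $Y \subseteq \up{w}$, a cone which meets $Y$ and contains no predecessor of a point of $Y$.
If $y' \in Y$, take $\{y'\}$.
If $y' \notin Y$ and $y \in Y$, take $\{y,b,z',y'\}$.
Otherwise take $\up{w}$.
At the other points $\Box \Box \bot$ is true, and it implies $\ax{F}$.
So all theorems of $\ax{ILF}$ are true under every valuation.

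In the first model, let $t_1$, $t_2$ and $p$ be true exactly at $a$, $b$ and $y$, respectively.
Then $w \Vdash \varphi$.
In the second, let $t_2$, $t_1$ and $r$ be true exactly at $a$, $b$ and $y$, respectively.
Then $w \nVdash \psi$.
Sort the points above the roots into four kinds: $T_1$ and $T_2$ for the points satisfying $t_1$ and $t_2$, $U$ for $y,y'$, and $V$ for $z,z'$.
Points of the same kind, in either model, agree on all formulas in $t_1,t_2$.
In both models, the sets of kinds realized by the cones of $w$ are $\emptyset$, $\{U\}$, and all supersets of $\{U,V\}$.
Hence the two roots agree on all formulas in $t_1,t_2$, and no such formula is an interpolant.
\end{proof}

To treat all logics up to $\ax{ILM}$, we need countermodels which validate $\ax{M}$.
They will agree only up to a prescribed depth, and there will be three of them.

\begin{defn}
Let $(X,\prec)$ be a finite strict partial order with a valuation.
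Let $S$ be a preorder on $X$ which contains $\prec$ and satisfies
\[
	x S y \text{ and } y \prec z \ \Longrightarrow\ x \prec z.
\]
The associated {\it flat model} is the Veltman model obtained by adding a root $w$ below $X$ at which all variables are false, putting $S_w = S$, and letting $S_x$ be the reflexive closure of $\prec$ on $\up{x}$ for $x \in X$.
We write $S[x]$ for $\{y : x S y\}$.
\end{defn}

In a flat model, every $S_u$-step from $x$ to $y$ satisfies $\up{y} \subseteq \up{x}$, and so preserves $\Box$-formulas.
Thus all theorems of $\ax{ILM}$ are true in a flat model under every valuation.
Call a point of $X$ {\it inner} if it has a $\prec$-predecessor in $X$.
If $S[x] = \{x\} \cup \up{x}$ for all inner $x$, then $\ax{P}$ is also true under every valuation.

Let $V$ be a finite set of variables.
A flat model is {\it $V$-neutral} if no variable of $V$ is true at an inner point.
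For $x \in X$, let $\hgt(x)$ be the greatest $j$ such that there is a chain $x \prec x_1 \prec \cdots \prec x_j$.
The {\it $(V,n)$-type} of $x$ is
\[
	\tau(x) = (\{p \in V : x \Vdash p\},\ \min(\hgt(x),n)).
\]
The {\it $(V,n)$-profile} of the model is the set of pairs $(\sigma,\Gamma)$ such that $\Gamma$ is minimal under inclusion among the sets $\tau(S[x])$ with $\tau(x) = \sigma$.

\begin{lem}\label{Profile}
Suppose that two $V$-neutral flat models have the same $(V,n)$-profile.
Make a variable $m \notin V$ true exactly at the two roots.
Then the roots agree on all formulas of depth at most $n+1$ in the variables $V \cup \{m\}$.
\end{lem}
\begin{proof}
We consider only formulas in these variables.
We first show by induction on $k$ that, in either model, the truth of a formula of depth at most $k$ at $x \in X$ depends only on the $(V,k)$-type of $x$.
The only non-trivial case is $\alpha \rhd \beta$.
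The successors of $x$ are inner points, and their heights are exactly the numbers below $\hgt(x)$.
By the induction hypothesis, the truth of $\alpha$ and $\beta$ at an inner point of height $j$ depends only on $\min(j,k-1)$.
So $x \Vdash \alpha \rhd \beta$ says that for every $j < \hgt(x)$, if $\alpha$ holds at height $j$, then $\beta$ holds at some height $j' \leq j$.
The condition for any $j \geq k-1$ is equivalent to that for $j = k-1$.
Hence only $\min(\hgt(x),k)$ matters.

Now let $\alpha$ and $\beta$ have depth at most $n$.
Then $\alpha \rhd \beta$ is false at a root if and only if the profile contains a pair $(\sigma,\Gamma)$ such that $\alpha$ holds at points of type $\sigma$ and $\beta$ fails at points of every type in $\Gamma$.
The lemma follows.
\end{proof}

\begin{lem}\label{Obstr}
Let $L$ be a logic with $L \vdash \neg(\varphi_0 \land \cdots \land \varphi_k)$.
For $1 \leq i \leq k$, let $V_i$ be the set of variables of $\varphi_i$ that also occur in some $\varphi_j$ with $j \neq i$.
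Suppose that for arbitrarily large $n$ there are flat models $M_0,\ldots,M_k$ such that
\begin{enumerate}
	\item the theorems of $L$ are true in each $M_i$ under every valuation;
	\item $\varphi_i$ is true at the root of $M_i$ for each $i$;
	\item for each $i \geq 1$, the models $M_0$ and $M_i$ are $V_i$-neutral and have the same $(V_i,n)$-profile.
\end{enumerate}
Then $L$ does not have DIP.
\end{lem}
\begin{proof}
Suppose that $L$ has DIP.
For a fresh variable $m$, we have
\[
	L \vdash \neg \Bigl(m \land \varphi_0 \land \bigwedge_{i=1}^k \boxdot(m \to \varphi_i)\Bigr).
\]
We apply DIP $k$ times, the $i$-th time to $\boxdot(m \to \varphi_i)$ against the remaining conjuncts, and replace this conjunct by $\boxdot \theta_i$ for the resulting interpolant $\theta_i$.
Then $v(\theta_i) \subseteq V_i \cup \{m\}$, and
\[
	L \vdash \boxdot(m \to \varphi_i) \to \boxdot \theta_i, \qquad
	L \vdash \neg \Bigl(m \land \varphi_0 \land \bigwedge_{i=1}^k \boxdot \theta_i\Bigr).
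\]
Take $M_0,\ldots,M_k$ for some $n \geq \max_i d(\theta_i)$, and make $m$ true exactly at the roots.
For $i \geq 1$, the root of $M_i$ satisfies $\boxdot(m \to \varphi_i)$, and hence $\boxdot \theta_i$.
By Lemma \ref{Profile}, the root of $M_0$ satisfies every $\boxdot \theta_i$.
It also satisfies $m \land \varphi_0$, which is a contradiction.
\end{proof}

In the applications below, $\prec$ is the transitive closure of the listed relations, and $S$ is the least preorder containing $\prec$ and the listed pairs.
Variables are true only where stated.
The type $(\emptyset,j)$ is written simply as $j$.

\begin{thm}\label{FailF}
If $\ax{ILF} \subseteq L \subseteq \ax{ILM}$, then $L$ does not have DIP.
\end{thm}
\begin{proof}
Let
\[
	\varphi_0 = (q \rhd t_1 \lor t_2) \land \Diamond q, \qquad
	\varphi_i = \Box(t_i \to \Diamond p_i) \land (p_i \rhd q) \quad (i = 1,2).
\]
Their conjunction implies $p_1 \lor p_2 \rhd q$ and $q \rhd \Diamond(p_1 \lor p_2)$.
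So it implies $\Box \neg(p_1 \lor p_2)$ by $\ax{F}$, and then $\Box \neg q$ by {\bf J4}.
Thus it is refutable in $L$.
We have $V_i = \{q,t_i\}$.
Fix $n$.

The model $M_0$ has the points $c_0,\ldots,c_n,a_1,b_1,a_2,b_2$ above its root.
We put $c_{j+1} \prec c_j$ for $j < n$, and for $i = 1,2$ we put
\[
	a_i \prec c_n, \qquad b_i \prec c_n, \qquad a_i S b_i, \qquad b_i S a_i.
\]
The variable $q$ is true at $a_1$ and $a_2$, and $t_i$ is true at $b_i$.
Since $a_i$ and $b_i$ have the same successors, this is a flat model.
Its root satisfies $\varphi_0$.

For $i = 1,2$, the model $M_i$ has the points $c_0,\ldots,c_{n+1},a,b$ above its root.
We put $c_{j+1} \prec c_j$ for $j \leq n$, and
\[
	a \prec c_n, \qquad b \prec c_{n+1}, \qquad c_{n+1} S a.
\]
The variables $q$, $t_i$ and $p_i$ are true at $a$, $b$ and $c_{n+1}$, respectively.
Since $c_{n+1}$ and $a$ have the same successors, this is a flat model.
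Its root satisfies $\varphi_i$.

Both $M_0$ and $M_i$ are $V_i$-neutral.
Let $\sigma_q = (\{q\},n)$, $\sigma_t = (\{t_i\},n)$ and $\Gamma = \{0,\ldots,n\}$.
The following table lists all points of the two models, with their $(V_i,n)$-types.
\[
\begin{array}{c|c|c|c}
	x \text{ in } M_0 & x \text{ in } M_i & \tau(x) & \tau(S[x]) \\ \hline
	c_j \ (j \leq n) & c_j \ (j \leq n) & j & \{0,\ldots,j\} \\
	b_{3-i} & c_{n+1} & n & \Gamma \cup \{\sigma_q\} \\
	a_{3-i} & a & \sigma_q & \Gamma \cup \{\sigma_q\} \\
	a_i & & \sigma_q & \Gamma \cup \{\sigma_q,\sigma_t\} \\
	b_i & b & \sigma_t & \Gamma \cup \{\sigma_q,\sigma_t\}
\end{array}
\]
The only unmatched row is that of $a_i$.
It does not contribute to the profile, because the row above it has the same type and a smaller set.
So the profiles coincide, and Lemma \ref{Obstr} applies.
\end{proof}

The theorem includes the failure of CIP for $\ax{ILW}$ proved in \cite{AHJ01}.
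Its lower bound cannot be weakened to the restrictions of $\ax{F}$ to finite heights.

\begin{prop}\label{Sharp}
The logic $\IL_\omega$, which is contained in $\ax{ILM}$ and has LIP, proves $\Box^j \bot \to (\alpha \rhd \Diamond \alpha \to \Box \neg \alpha)$ for every $j$.
\end{prop}
\begin{proof}
Reason in $\IL_\omega$ and assume $\alpha \rhd \Diamond \alpha$.
We show $\Box \neg(\alpha \land \Box^j \bot)$ by induction on $j$.
The case $j = 0$ is trivial.
The induction hypothesis gives $\Box \Box \neg(\alpha \land \Box^j \bot)$, and hence $\Box \neg(\Diamond \alpha \land \Box^{j+1} \bot)$.
Since $\alpha \land \Box^{j+1} \bot \rhd \Diamond \alpha \land \Box^{j+1} \bot$, the statement for $j+1$ follows by {\bf J4}.
Finally, $\Box^j \bot$ implies $\Box \Box^j \bot$, and so it implies $\Box \neg \alpha$.
\end{proof}

In particular, the heights of the models in the proof of Theorem \ref{FailF} have to grow with $n$.
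Otherwise we could add a conjunct $\Box^j \bot$ to $\varphi_0$ and apply Lemma \ref{Obstr} to $\IL_\omega$.

It remains to consider the principles that are not covered by Theorem \ref{FailF}.
Let $\ax{Z}$ be the schema
\[
	\alpha \rhd \Diamond \beta \to \Box(\Diamond \alpha \to \Diamond \beta).
\]
It follows from $\ax{P_0}$ by {\bf J4}.
It also follows from $\ax{M_0}$, which turns $\alpha \rhd \Diamond \beta$ into $\Diamond \alpha \land \Box \neg \beta \rhd \bot$.
The first part of the next theorem extends Visser's result for the logics between $\ax{ILM_0}$ and $\ax{ILM}$.
The second part is a variation on Ignatiev's counterexample (see \cite{Vis98}).

\begin{thm}\label{FailZ}
A logic $L$ does not have DIP in either of the following cases.
\begin{enumerate}
	\item $\ax{ILZ} \subseteq L \subseteq \ax{ILM}$.
	\item $\ax{ILKM1} \subseteq L \subseteq \ax{ILMP}$.
\end{enumerate}
\end{thm}
\begin{proof}
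We use Lemma \ref{Obstr} with $k = 1$, $V_1 = \{e\}$ and $n \geq 3$.
In all four models below, $e$ is true only at a point $f$ which is not inner and has height $1$.
Let $\sigma$ be its type.

1. Let
\begin{align*}
	\varphi_0 &= (r \rhd e) \land \Box \Box(\Diamond \Diamond \top \to \Diamond r),\\
	\varphi_1 &= \Box(e \to \Diamond p) \land \Diamond \Diamond(\Diamond \Diamond \top \land \Box \neg p).
\end{align*}
The first conjuncts give $r \rhd \Diamond p$, and hence $\Box \Box(\Diamond r \to \Diamond p)$ by $\ax{Z}$.
This contradicts the second conjuncts.
The models are given by
\begin{align*}
	M_0 &: \quad c \prec b \prec a \prec \ell, \quad b' \prec a' \prec \ell, \quad f \prec \ell, \quad a S f, \quad a \Vdash r;\\
	M_1 &: \quad c \prec b \prec a \prec \ell, \quad c \prec \ell', \quad f \prec \ell', \quad c S f, \quad \ell' \Vdash p.
\end{align*}
Both are flat.
The only inner point of $M_0$ satisfying $\Diamond \Diamond \top$ is $b$, so the root of $M_0$ satisfies $\varphi_0$.
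The path through $c$ to $b$ shows that the root of $M_1$ satisfies $\varphi_1$.
Both profiles consist of the pairs
\[
	(0,\{0\}), \ \ (1,\{0,1\}), \ \ (2,\{0,1,2\}), \ \ (3,\{0,1,2,3,\sigma\}), \ \ (\sigma,\{0,\sigma\}).
\]
In $M_0$, the second and third pairs come from $a'$ and $b'$.

2. Let $\varphi_0 = (r \rhd e) \land \Diamond(r \land \neg e)$ and $\varphi_1 = \Box(e \leftrightarrow \Diamond p)$.
Their conjunction gives $r \rhd \Diamond p$, and hence $\Box(r \to e)$ by $\ax{KM1}$, which is a contradiction.
The models are given by
\begin{align*}
	M_0 &: \quad a \prec \ell, \quad a' \prec \ell, \quad f \prec \ell, \quad a S f, \quad a \Vdash r;\\
	M_1 &: \quad a \prec \ell, \quad f \prec \ell', \quad \ell' \Vdash p.
\end{align*}
Both are flat, and the root of $M_i$ satisfies $\varphi_i$.
Every inner point $x$ has $S[x] = \{x\}$, so both models validate $\ax{ILMP}$.
Both profiles consist of $(0,\{0\})$, $(1,\{0,1\})$ and $(\sigma,\{0,\sigma\})$.
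\end{proof}

\begin{cor}\label{Class}
Let $L = \IL X$, where $X \subseteq \{\ax{F},\ax{W},\ax{KM1},\ax{M_0},\ax{P_0},\ax{R},\ax{M},\ax{P}\}$.
If $L$ is $\IL$ or $\ax{ILP}$, then $L$ has ULIP, and hence UIP, LIP, CIP and DIP.
Otherwise $L$ has none of these properties.
\end{cor}
\begin{proof}
The first statement follows from Theorem \ref{ULIPIL} and Corollary \ref{ULIPILP}.
For the second we use Fact \ref{Incl}.
If $X$ contains $\ax{M}$ or $\ax{KM1}$, then Theorem \ref{FailZ}.2 applies.
Suppose that it contains neither.
If $\ax{P} \in X$, then $L = \ax{ILP}$, and if $X = \emptyset$, then $L = \IL$.
In the remaining case, $L \subseteq \ax{ILM}$ and $L$ proves $\ax{F}$ or $\ax{Z}$.
Then Theorem \ref{FailF} or Theorem \ref{FailZ}.1 applies.
\end{proof}

Two questions about $\IL_\omega$ remain.
All the logics below $\ax{ILM}$ for which we have proved interpolation are contained in it.

\begin{prob}
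Is every logic $L \subseteq \ax{ILM}$ with CIP contained in $\IL_\omega$?
\end{prob}

The interpolants given by Proposition \ref{Transfer} for $\IL_k$ depend on $k$, so our argument yields only LIP for the union.

\begin{prob}
Does $\IL_\omega$ have UIP?
\end{prob}

\end{document}
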